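\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assu}{Assumption}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\Fro}[1]{\left\|#1\right\|_{\ell_2}}
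\newcommand{\Op}[1]{\left\|#1\right\|_{2\to2}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{A short proof of the fixed-domain asymptotics\\ of local inversion-free estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inversion-free losses allow spatial Gaussian processes to be fitted to large and irregularly spaced data sets. Keshavarz, Nguyen and Scott proved that their local inversion-free estimator of the Matern microergodic parameter is $\sqrt n$-consistent up to a logarithmic factor, uniformly in the range parameter, and asymptotically normal. We give a short, self-contained proof of both results under the original hypotheses. The estimators for all values of the range are trapped between two quadratic forms. The matrices of these forms are controlled by Gershgorin's theorem and the power series of the exponential function. No covering argument and no decay estimate for the preconditioned covariances is needed. The proof also yields an exponential deviation bound that holds for every sample size and every binning scheme.
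\end{abstract}

\noindent\textbf{MSC subject classifications:} Primary 62M30, 62M40; secondary 60G15.

\noindent\textbf{Keywords:} Local inversion-free estimation, Gaussian process, fixed-domain asymptotics, irregular lattice, microergodic parameter.

\section{Introduction}\label{sec:intro}

Gaussian processes (GPs) with Matern covariance are a standard model for spatial data \cite{Stein}. When such a process is sampled more and more densely in a bounded subset of $\R^d$ with $d\le3$, its variance $\phi$ and range $\rho$ cannot be recovered separately. Zhang \cite{Zhang} showed that what can be estimated is the \emph{microergodic} parameter $\phi\rho^{-2\nu}$, where $\nu$ is the smoothness. Maximum likelihood estimates it at the rate $n^{-1/2}$ \cite{WL,KS}, but requires the factorization of a dense $n\times n$ matrix.

Several estimators avoid this cost. Anderes \cite{Anderes} used squared increments on a regular lattice, and Castruccio \cite{Castruccio} has recently used localized Fourier coefficients of continuous or gridded data. Anitescu, Chen and Stein \cite{ACS} proposed an \emph{inversion-free} loss, which also applies to scattered sites. Keshavarz, Nguyen and Scott \cite{KNS} combined this loss with the difference preconditioners of \cite{SCA,Lee} and with a partition of the data into bins. The result is the \emph{local inversion-free (LIF)} estimator. Their main theorem \cite[Theorem 4.1]{KNS} says that, on an irregular lattice and for any bins, its relative error is $O(\sqrt{n^{-1}\log n})$ with probability at least $1-1/n$, simultaneously for all values of the range. They also proved asymptotic normality \cite[Theorem 4.2]{KNS}.

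The proof of the main theorem in \cite{KNS}, which is the only one we know, rests on twelve auxiliary results. The supremum over $\rho$ is handled by a covering argument, which requires Lipschitz estimates in $\rho$ for three matrix norms. The spectrum of the preconditioned covariance matrix is controlled through the decay of its entries, which requires bounds on high derivatives of the Matern function. At the critical preconditioning order $m=\nu+d/2$ this route loses a factor $\log n$ in the operator norm, and further lemmas on products of matrices with decaying entries are used to keep that factor out of the rate.

In this article we replace these steps with two observations. First, the numerator and the denominator of the normalized estimator are both increasing in $\rho$. The whole family of estimators therefore lies between two random variables, and two Chernoff bounds control the supremum. Second, the operator norm can be bounded directly in the frequency domain, with no logarithmic loss. The only input is that a Matern correlation matrix is diagonally dominant when its range is a small multiple of the lattice spacing. The same fact bounds the denominator of the estimator from below.

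The ingredients have precedents. Monotonicity in $\rho$, and its use to trap an estimator, are due to Kaufman and Shaby \cite{KS}, who treated the likelihood. This device already appears in \cite{KNS} in the proof of asymptotic normality, but is not used there to control the fluctuations in the main theorem. The spectral representation, the trace estimate for the bias, and the idea of bounding the Frobenius norm by the diagonal also come from \cite[Lemmas A.2, A.3 and A.6]{KNS}. We prove the versions we need from scratch. Eigenvalue bounds for kernel matrices on separated points, by diagonal dominance and comparison of spectral densities, are classical \cite{Schaback,BF,Terenin}. Expanding perturbed exponentials in a power series and bounding it term by term goes back to Duffin and Eachus \cite{DE}. Our contribution is to combine these tools so that the rest of the original argument is no longer needed.

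\paragraph{Plan of the paper.}
Section \ref{sec:setup} recalls the model and the estimator. The theorems are stated in Section \ref{sec:theory}, discussed in Section \ref{sec:disc}, and proved in Section \ref{sec:proofs}. Appendix \ref{app:cov} contains the estimates on the covariance matrix, and Appendix \ref{app:aux} contains a standard tail bound.

\paragraph{Notation.}
We write $j=\sqrt{-1}$, $\wedge$ for the minimum, $\|\cdot\|$ for the Euclidean norm, and $\be_{\bs}$ for the coordinate vector of a site $\bs$. For a multi-index $\ba\in\mathbb Z_+^d$ we put $|\ba|=\sum_k\alpha_k$, $\ba!=\prod_k\alpha_k!$ and $\by^{\ba}=\prod_k y_k^{\alpha_k}$. For matrices, $\ip{S}{T}=\tr(S^\top T)$, and $\Fro{S}$ and $\Op{S}$ are the Frobenius and operator norms. The relation $S\preceq T$ means that $T-S$ is positive semi-definite. A \emph{constant} is a positive number that depends only on the quantities $d,\nu,\rho_{\min},C_{\min},R$ introduced in Section \ref{sec:setup}. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. All integrals without a stated domain are over $\R^d$.

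\section{Preconditioning and the LIF loss}\label{sec:setup}

\subsection{Matern processes on irregular lattices}

Let $d\le3$ and let $\nu>0$ be known. We consider a centered GP $G$ on a bounded set $\cD\subset\R^d$ with
\[
\cov\big(G(\bs),G(\bt)\big)=\phi_0\,M\Big(\frac{\|\bs-\bt\|}{\rho_0}\Big),\qquad
M(x)=\frac{x^\nu\mathcal K_\nu(x)}{2^{\nu-1}\Gamma(\nu)},\qquad M(0)=1,
\]
where $\mathcal K_\nu$ is the modified Bessel function of the second kind. Here $\phi_0>0$ and $\rho_0\in\Theta_0=[\rho_{\min},\rho_{\max}]\subset(0,\infty)$. Put $\tau=\nu+d/2$. We use two textbook properties of $M$ (see \cite[Chapter 2]{Stein}). It is positive, bounded and exponentially decaying, so that $M(x)\lesssim x^{-2d}$ for all $x>0$. Moreover, for every $\kappa>0$,
\begin{equation}\label{eq:matern}
\kappa^{-2\nu}M(\kappa\|\by\|)=\int e^{j\ip{\bw}{\by}}w_\kappa(\bw)\,d\bw,\qquad
w_\kappa(\bw):=\frac{\Gamma(\tau)}{\pi^{d/2}\Gamma(\nu)}\big(\kappa^2+\|\bw\|^2\big)^{-\tau}.
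\end{equation}
We also use the function $w_0$, given by the same formula with $\kappa=0$.

One realization of $G$ is observed on a set $\cD_n\subset\cD$ of $n\ge2$ sites. Let $N=\lfloor n^{1/d}\rfloor$, so that $N\ge n^{1/d}/2$.

\begin{assu}\label{as:lattice}
There is $C_{\min}>0$, independent of $n$, such that the distance $r_{\bs,i}$ from any $\bs\in\cD_n$ to its $i$th nearest neighbor in $\cD_n\setminus\{\bs\}$ satisfies $r_{\bs,i}\ge C_{\min}(i/n)^{1/d}$ for $1\le i<n$.
\end{assu}

This is the lower half of \cite[Assumption 2.1]{KNS}. The upper half will not be used.

\subsection{Preconditioning}

\begin{defn}\label{def:pre}
A real matrix $A=[A_{\bs,\bt}]_{\bs,\bt\in\cD_n}$ is a \emph{preconditioner of order} $m\in\mathbb N$ if, for some $R>0$ independent of $n$, every row satisfies the following conditions.
\begin{enumerate}
\item $A_{\bs,\bt}=0$ whenever $\|\bt-\bs\|>R/N$.
\item $\sum_{\bt}A_{\bs,\bt}(\bt-\bs)^{\ba}=0$ whenever $|\ba|<m$.
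\item $\sum_{\bt}A_{\bs,\bt}^2=1$.
\end{enumerate}
\end{defn}

Every system of coefficients allowed by \cite[Definition 2.1]{KNS} gives such a matrix, with $A_{\bs,\bt}=a_{m,\bs}(\bt)$. The preconditioned data are $Y_m=N^\nu A\,[G(\bt)]_{\bt\in\cD_n}$. Their covariance matrix is $\phi_0K_{n,m}(\rho_0)$, where
\[
K_{n,m}(\rho)=N^{2\nu}A\,\big[M(\|\bs-\bt\|/\rho)\big]_{\bs,\bt\in\cD_n}A^\top .
\]

\subsection{The LIF algorithm}

Let $\cB$ be a partition of $\cD_n$ into bins. For a matrix $S$ indexed by $\cD_n$, let $S^{\cB}$ be obtained by setting to zero the entries whose two indices lie in different bins. The LIF method maximizes
\begin{equation}\label{eq:loss}
\phi\,Y_m^\top K^{\cB}_{n,m}(\rho)Y_m-\frac{\phi^2}{2}\Fro{K^{\cB}_{n,m}(\rho)}^2
\end{equation}
over $\phi>0$ and $\rho\in\Theta_0$. For a given $\rho$, the derivative in $\phi$ vanishes only at $\hat\phi_{n,\cB}(\rho)$ below. We study the corresponding estimate of the microergodic parameter, divided by its true value:
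\begin{equation}\label{eq:xi}
\hat\phi_{n,\cB}(\rho)=\frac{Y_m^\top K^{\cB}_{n,m}(\rho)Y_m}{\Fro{K^{\cB}_{n,m}(\rho)}^2},\qquad
\hat\xi_{n,\cB}(\rho)=\frac{\hat\phi_{n,\cB}(\rho)\,\rho^{-2\nu}}{\phi_0\rho_0^{-2\nu}} .
\end{equation}

\section{Fixed-domain asymptotic theory}\label{sec:theory}

Our first result contains the main theorem of \cite{KNS}, which is inequality \eqref{eq:main}.

\begin{thm}\label{thm:main}
Suppose that Assumption \ref{as:lattice} holds and that $m\ge\nu+d/2$. There is a constant $C$ such that, for every $n\ge2$ and every partition $\cB$ of $\cD_n$,
\begin{equation}\label{eq:tail}
\PP\Big(\sup_{\rho\in\Theta_0}\big|\hat\xi_{n,\cB}(\rho)-1\big|\ge C\sqrt{\frac xn}\Big)\le2e^{-x},\qquad 1\le x\le n.
\end{equation}
In particular,
\begin{equation}\label{eq:main}
\PP\Big(\sup_{\rho\in\Theta_0}\Big|\frac{\hat\phi_{n,\cB}(\rho)\rho^{-2\nu}}{\phi_0\rho_0^{-2\nu}}-1\Big|\ge C\sqrt{\frac{2\log n}{n}}\Big)\le\frac1n .
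\end{equation}
\end{thm}

A stationary point $(\hat\phi,\hat\rho)$ of \eqref{eq:loss} satisfies $\hat\phi=\hat\phi_{n,\cB}(\hat\rho)$. We thus recover \cite[Corollary 4.1]{KNS}.

\begin{cor}
In the setting of Theorem \ref{thm:main}, with probability at least $1-1/n$, all stationary points $(\hat\phi,\hat\rho)$ of the LIF loss satisfy
\[
\Big|\frac{\hat\phi\hat\rho^{-2\nu}}{\phi_0\rho_0^{-2\nu}}-1\Big|<C\sqrt{\frac{2\log n}{n}} .
\]
\end{cor}

The next result allows any estimator of the range. It applies in particular to stationary points, and so contains \cite[Theorem 4.2]{KNS}.

\begin{thm}\label{thm:clt}
In the setting of Theorem \ref{thm:main}, let the partition $\cB$ vary arbitrarily with $n$, and define
\begin{equation}\label{eq:sigma}
\sigma^2_{n,\cB}=\frac{2n\,\tr\big[\big(K^{\cB}_{n,m}(\rho_0)K_{n,m}(\rho_0)\big)^2\big]}{\Fro{K^{\cB}_{n,m}(\rho_0)}^4}.
\end{equation}
Then $2\le\sigma^2_{n,\cB}\lesssim1$, and for any random variables $\hat\rho_n$ with values in $\Theta_0$,
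\[
\frac{\sqrt n}{\sigma_{n,\cB}}\big(\hat\xi_{n,\cB}(\hat\rho_n)-1\big)\overset{d}{\longrightarrow}\cN(0,1).
\]
\end{thm}

\begin{rem}
No constant depends on $\rho_{\max}$. Both theorems therefore remain true when the upper end of $\Theta_0$ grows with $n$ at any rate. Polynomial growth is considered in \cite[Remark 4.4]{KNS}.
\end{rem}

\section{Discussion}\label{sec:disc}

Each hypothesis has a single role in the proof. The spacing of the sites makes the short-range Matern matrix diagonally dominant and keeps $A$ sparse. The inequality $m\ge\nu+d/2$ cancels the singularity of $w_0$ at the origin, and equality needs no separate treatment. The restriction $d\le3$ enters only in the trace estimate \eqref{eq:diff}. The bins enter only through the fact that $S\mapsto S^{\cB}$ is an orthogonal projection that preserves the order $\preceq$ and the diagonal.

Keshavarz, Nguyen and Scott single out a bounded largest eigenvalue and a Frobenius norm of order $\sqrt n$ as the properties behind the consistency of LIF \cite[Remark 4.3]{KNS}. Proposition \ref{prop:L} verifies both on all admissible lattices, including at the critical order. That order occurs, for example, in their experiments with $d=2$, $\nu=1$ and $m=2$. Like their theory, our argument is limited to the isotropic model.

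\section{Proofs}\label{sec:proofs}

We fix $n$ and $\cB$, write $\hat\xi$ for $\hat\xi_{n,\cB}$, and put $L(\rho)=\rho^{2\nu}K_{n,m}(\rho)$. Proposition \ref{prop:L} in Appendix \ref{app:cov} shows that $L(\rho)$ is positive semi-definite and increasing in $\rho$ for the order $\preceq$, and that
\begin{equation}\label{eq:three}
\Op{L(\rho_{\max})}\lesssim1,\qquad
\min_{\bs}L(\rho_{\min})_{\bs,\bs}\gtrsim1,\qquad
\tr\big(L(\rho_{\max})-L(\rho_{\min})\big)\lesssim n^{1/3}.
\end{equation}
Nothing else about the model is used in this section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U=L^{\cB}(\rho_{\min})$ and $V=L^{\cB}(\rho_{\max})$. Principal submatrices of a positive semi-definite matrix are positive semi-definite, so
\[
0\preceq U\preceq L^{\cB}(\rho)\preceq V\quad(\rho\in\Theta_0),\qquad \Op{V}\le\Op{L(\rho_{\max})}\lesssim1 .
\]
The inner product of two positive semi-definite matrices is nonnegative. On such matrices $\ip{\cdot}{\cdot}$ is therefore increasing in each argument, and
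\begin{equation}\label{eq:ip}
\Fro{U}^2\le\ip{L^{\cB}(\rho)}{L^{\cB}(\rho')}\le\Fro{V}^2,\qquad \rho,\rho'\in\Theta_0 .
\end{equation}
The two ends of \eqref{eq:ip} are close. Indeed, binning does not change the diagonal, so \eqref{eq:three} gives $\Fro{U}^2\gtrsim n$ and
\[
\Fro{V}^2-\Fro{U}^2=\ip{V+U}{V-U}\le2\Op{V}\tr(V-U)\lesssim n^{1/3}.
\]
Hence
\begin{equation}\label{eq:eps}
\varepsilon_n:=\frac{\Fro{V}^2}{\Fro{U}^2}-1\lesssim n^{-2/3}.
\end{equation}

The vector $X=(\phi_0\rho_0^{-2\nu})^{-1/2}Y_m$ has law $\cN(0,L(\rho_0))$. By \eqref{eq:xi}, and by \eqref{eq:ip} with $\rho'=\rho$, we have for all $\rho\in\Theta_0$ at once
\begin{equation}\label{eq:trap}
\xi_-:=\frac{X^\top UX}{\Fro{V}^2}\;\le\;\hat\xi(\rho)=\frac{X^\top L^{\cB}(\rho)X}{\Fro{L^{\cB}(\rho)}^2}\;\le\;\frac{X^\top VX}{\Fro{U}^2}=:\xi_+ .
\end{equation}
Since $\E X^\top L^{\cB}(\rho)X=\ip{L^{\cB}(\rho)}{L(\rho_0)}=\ip{L^{\cB}(\rho)}{L^{\cB}(\rho_0)}$, a second use of \eqref{eq:ip} gives
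\begin{equation}\label{eq:means}
\E\xi_-\ge\frac1{1+\varepsilon_n}\ge1-\varepsilon_n,\qquad \E\hat\xi(\rho_0)=1,\qquad \E\xi_+\le1+\varepsilon_n .
\end{equation}

Each of $\xi_-$, $\hat\xi(\rho_0)$ and $\xi_+$ has the form $X^\top HX$ with $0\preceq H\preceq V/\Fro{U}^2$. It is therefore distributed as
\begin{equation}\label{eq:chi}
\sum_{i=1}^n\lambda_iZ_i^2,\qquad 0\le\lambda_i\le\frac{\Op{L(\rho_0)}\Op{V}}{\Fro{U}^2}\le\frac\beta n .
\end{equation}
Here the $Z_i$ are independent standard normal variables, the $\lambda_i$ are the eigenvalues of $L(\rho_0)^{1/2}HL(\rho_0)^{1/2}$, and $\beta$ is a constant. We apply Lemma \ref{lem:chernoff} to $\xi_+-\E\xi_+$ and to $\E\xi_--\xi_-$. By \eqref{eq:trap} and \eqref{eq:means}, with probability at least $1-2e^{-x}$,
\[
\sup_{\rho\in\Theta_0}\big|\hat\xi(\rho)-1\big|<\varepsilon_n+5\beta\sqrt{x/n}.
\]
As $x\ge1$, this and \eqref{eq:eps} prove \eqref{eq:tail}. For \eqref{eq:main} take $x=\log(2n)$, which lies in $[1,n]$ and is at most $2\log n$.
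\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Both $\hat\xi(\hat\rho_n)$ and $\hat\xi(\rho_0)$ lie in $[\xi_-,\xi_+]$. By \eqref{eq:means} and \eqref{eq:eps},
\begin{equation}\label{eq:close}
\sqrt n\;\E\big|\hat\xi(\hat\rho_n)-\hat\xi(\rho_0)\big|\le2\sqrt n\,\varepsilon_n\longrightarrow0 .
\end{equation}
Now represent $\hat\xi(\rho_0)$ as in \eqref{eq:chi}. Then $\sum_i\lambda_i=1$ by \eqref{eq:means}, and
\[
2n\sum_i\lambda_i^2=2n\tr\big[(HL(\rho_0))^2\big]=\sigma^2_{n,\cB}.
\]
The Cauchy--Schwarz inequality gives $\sigma^2_{n,\cB}\ge2$, and $\lambda_i\le\beta/n$ gives $\sigma^2_{n,\cB}\le2\beta$. Thus
\[
\frac{\sqrt n}{\sigma_{n,\cB}}\big(\hat\xi(\rho_0)-1\big)\overset{d}{=}\sum_{i=1}^n\frac{\sqrt n\,\lambda_i}{\sigma_{n,\cB}}\,(Z_i^2-1)
\]
has variance one, and the third absolute moments of its independent summands add up to $O(n^{-1/2})$. It converges to $\cN(0,1)$ by Lyapunov's theorem. The claim follows from \eqref{eq:close} and Slutsky's theorem.
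\end{proof}

\begin{rem}
As observed in \cite{KNS}, the variance is asymptotically free of $\rho_0$. To see this here, write \eqref{eq:sigma} with $L$ in place of $K_{n,m}$, which does not change its value. Then replace $\rho_0$ by another point of $\Theta_0$, one factor at a time. Since $|\tr(SD)|\le\Op{S}\tr D$ for $D\succeq0$, the bounds \eqref{eq:three} show that $\tr[(L^{\cB}L)^2]$ and $\Fro{L^{\cB}}^2$ each change by $O(n^{1/3})$. Both are $\gtrsim n$, the former because $\sigma^2_{n,\cB}\ge2$. So $\sigma^2_{n,\cB}$ changes by a factor $1+O(n^{-2/3})$.
\end{rem}

\appendix

\section{The covariance matrix of the preconditioned data}\label{app:cov}

The hypotheses of Theorem \ref{thm:main} are in force throughout. For a real vector $u$ indexed by $\cD_n$, define
\[
\widehat u(\bw)=\sum_{\bs\in\cD_n}u_{\bs}\,e^{jN\ip{\bw}{\bs}},\qquad\text{and let}\quad h(\bw)=1\wedge\|\bw\|^{-2\tau}.
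\]
By \eqref{eq:matern}, for every $\kappa>0$,
\begin{equation}\label{eq:quad}
\int|\widehat u|^2w_\kappa=\kappa^{-2\nu}\sum_{\bs,\bt}u_{\bs}u_{\bt}\,M(\kappa N\|\bs-\bt\|).
\end{equation}

\begin{lem}\label{lem:gersh}
For all real vectors $u$ indexed by $\cD_n$, we have $\int|\widehat u|^2h\asymp\|u\|^2$.
\end{lem}

\begin{proof}
Assumption \ref{as:lattice} gives $Nr_{\bs,i}\ge\frac12C_{\min}i^{1/d}$. Since $M(x)\lesssim x^{-2d}$,
\[
\sum_{\bt\ne\bs}M(\kappa N\|\bs-\bt\|)\lesssim\kappa^{-2d}\sum_{i\ge1}i^{-2}.
\]
Fix a constant $\kappa$ so large that the left side is at most $1/2$ for every $\bs$. By Gershgorin's theorem, the eigenvalues of $[M(\kappa N\|\bs-\bt\|)]_{\bs,\bt}$ lie in $[1/2,3/2]$. The lemma follows from \eqref{eq:quad}, because $w_\kappa\asymp h$ for this fixed $\kappa$.
\end{proof}

\begin{prop}\label{prop:L}
The matrices $L(\rho)=\rho^{2\nu}K_{n,m}(\rho)$ have the following properties.
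\begin{enumerate}
\item[(a)] $0\preceq L(\rho)\preceq L(\rho')$ whenever $0<\rho\le\rho'$.
\item[(b)] $L(\rho_{\min})_{\bs,\bs}\gtrsim1$ for all $\bs\in\cD_n$.
\item[(c)] $\Op{L(\rho)}\lesssim1$ for all $\rho>0$.
\item[(d)] $\tr\big(L(\rho_{\max})-L(\rho_{\min})\big)\lesssim n^{1/3}$.
\end{enumerate}
\end{prop}

\begin{proof}
For a real vector $v$, let $F_v=\widehat{A^\top v}$. Taking $u=A^\top v$ and $\kappa=1/(N\rho)$ in \eqref{eq:quad} gives
\begin{equation}\label{eq:L}
v^\top L(\rho)v=\int|F_v|^2\,w_{1/(N\rho)} .
\end{equation}

\emph{Part (a).} This follows from \eqref{eq:L}, since $w_\kappa$ is positive and decreasing in $\kappa$.

\emph{Part (b).} We have $w_{1/(N\rho_{\min})}\ge w_{1/\rho_{\min}}\gtrsim h$. By \eqref{eq:L} and Lemma \ref{lem:gersh}, $L(\rho_{\min})_{\bs,\bs}\gtrsim\|A^\top\be_{\bs}\|^2=1$.

\emph{Part (c).} It suffices to show that $\int|F_v|^2\|\bw\|^{-2\tau}d\bw\lesssim\|v\|^2$. By Assumption \ref{as:lattice}, at most $q=1+(2R/C_{\min})^d$ sites lie within distance $R/N$ of a given site. As $|A_{\bs,\bt}|\le1$, all absolute row and column sums of $A$ are at most $q$, and hence $\Op{A}\le q$. Outside the unit ball $\|\bw\|^{-2\tau}=h(\bw)$. By Lemma \ref{lem:gersh}, this region contributes $\lesssim\|A^\top v\|^2\lesssim\|v\|^2$.

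Inside the unit ball, we expand the last exponential in
\[
F_v(\bw)=\sum_{\bs}v_{\bs}\,e^{jN\ip{\bw}{\bs}}\sum_{\bt}A_{\bs,\bt}\,e^{j\ip{\bw}{N(\bt-\bs)}}
\]
as a power series. The terms of degree less than $m$ cancel by Definition \ref{def:pre}, which leaves
\[
F_v(\bw)=\sum_{|\ba|\ge m}\frac{(j\bw)^{\ba}}{\ba!}\,\widehat{u^{(\ba)}}(\bw),\qquad
u^{(\ba)}_{\bs}:=v_{\bs}\sum_{\bt}A_{\bs,\bt}\big(N(\bt-\bs)\big)^{\ba}.
\]
Note that $|u^{(\ba)}_{\bs}|\le qR^{|\ba|}|v_{\bs}|$. For $\|\bw\|\le1$ and $|\ba|\ge m\ge\tau$ we have $|\bw^{\ba}|\le\|\bw\|^\tau$. Therefore
\begin{equation}\label{eq:low}
\frac{|F_v(\bw)|}{\|\bw\|^{\tau}}\le\sum_{\ba}\frac{1}{\ba!}\Big|\widehat{u^{(\ba)}}(\bw)\Big|,\qquad 0<\|\bw\|\le1 .
\end{equation}
Since $h=1$ on the unit ball, Minkowski's inequality and Lemma \ref{lem:gersh} give
\[
\Big(\int_{\|\bw\|\le1}\frac{|F_v(\bw)|^2}{\|\bw\|^{2\tau}}\,d\bw\Big)^{1/2}
\lesssim\sum_{\ba}\frac{\|u^{(\ba)}\|}{\ba!}
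\le q\|v\|\sum_{\ba}\frac{R^{|\ba|}}{\ba!}=qe^{dR}\|v\| .
\]

\emph{Part (d).} Take $v=\be_{\bs}$. Then $|F_v|\le q$ everywhere, and the right side of \eqref{eq:low} is at most $qe^{dR}$. Hence $|F_v|^2w_0\lesssim h$. Bernoulli's inequality and the bound $1\wedge y\le y^{d/3}$, valid for $y\ge0$ because $d\le3$, yield
\begin{equation}\label{eq:diff}
\frac{w_0(\bw)-w_\kappa(\bw)}{w_0(\bw)}=1-\Big(1+\frac{\kappa^2}{\|\bw\|^2}\Big)^{-\tau}
\le1\wedge\frac{\tau\kappa^2}{\|\bw\|^2}\lesssim\Big(\frac{\kappa}{\|\bw\|}\Big)^{2d/3}.
\end{equation}
With $\kappa=1/(N\rho_{\min})$, we conclude from \eqref{eq:L} that
\[
\big(L(\rho_{\max})-L(\rho_{\min})\big)_{\bs,\bs}\le\int|F_v|^2(w_0-w_\kappa)
\lesssim N^{-2d/3}\int\frac{h(\bw)}{\|\bw\|^{2d/3}}\,d\bw\lesssim n^{-2/3}.
\]
The last integral is finite because $2d/3<d<2\tau$. Summing over $\bs$ completes the proof.
\end{proof}

\section{An auxiliary tail bound}\label{app:aux}

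The following Chernoff bound is standard (compare \cite[Lemma 1]{LM}).

\begin{lem}\label{lem:chernoff}
Let $Q=\sum_{i=1}^n\lambda_i(Z_i^2-1)$, where the $Z_i$ are independent standard normal variables and $|\lambda_i|\le\beta/n$. Then $\PP\big(Q\ge5\beta\sqrt{x/n}\big)\le e^{-x}$ for $0<x\le n$.
\end{lem}

\begin{proof}
Put $\theta=\sqrt{nx}/(4\beta)$ and $y_i=2\theta\lambda_i$, so that $|y_i|\le\frac12\sqrt{x/n}\le\frac12$. Since $-y-\log(1-y)\le y^2$ for $|y|\le\frac12$,
\[
\log\E e^{\theta Q}=\frac12\sum_i\big(-y_i-\log(1-y_i)\big)\le\frac x8 .
\]
By Markov's inequality, the probability is at most $e^{x/8-5x/4}\le e^{-x}$.
\end{proof}

\end{document}
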